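\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\CM}{\mathcal M}
\newcommand{\CH}{\mathcal H}
\newcommand{\CG}{\mathcal G}
\newcommand{\vre}{\varepsilon}
\newcommand{\pos}{\operatorname{pos}}

\title{Rank one actions with infinite entropy in every direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the directional entropy of rank one $\Z^d$ actions whose tower shapes form an arbitrary F\o lner sequence. For rectangular towers, some direction always has zero entropy. We show that for general shapes and every $d\ge2$, all directions of dimension less than $d$ can have infinite entropy, with every subgroup of lower rank acting as a Bernoulli shift. Moreover, a single partition can be nearly independent along all hyperplanes at once, and its complexity can exceed any prescribed subexponential rate on all large cubes.
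\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in ergodic theory is that a system which is well approximated by a single tower has little room for randomness. Rank one transformations, for example, have zero entropy and simple spectrum. Both conclusions persist for rank one actions of $\Z^d$. However, a $\Z^d$ action also has entropies along lines and planes, and these can be positive when the entropy of the whole action is zero. We prove that the rank one property does not force any of them to vanish, or even to be finite.

To make this precise, let $T=(T^g)_{g\in\Z^d}$ be a measure preserving action on a standard probability space $(\Omega,\mu)$. A \emph{tower} with finite \emph{shape} $F\subset\Z^d$ and \emph{base} $U\subset\Omega$ is a family of pairwise disjoint sets $T^zU$, $z\in F$, called its \emph{levels}.

\begin{definition}
The action $T$ has \emph{rank one} if there is a sequence of towers, whose shapes $F_n$ form a F\o lner sequence, with the following property. For every measurable $D\subset\Omega$ there are unions $D_n$ of levels of the $n$th tower such that $\mu(D\,\triangle\,D_n)\to0$.
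\end{definition}

Already for $\Z$, allowing shapes other than intervals enlarges the class of systems (see Ferenczi~\cite{Fe1}). For $\Z^d$, the influence of the shapes on Milnor's directional entropy~\cite{Mi} was studied by Robinson and \c{S}ahin~\cite{RS}. They proved that if the $F_n$ are rectangles, then in each dimension there is a direction of zero entropy. If in addition the eccentricity of the rectangles grows subexponentially, then every direction has zero entropy. The last hypothesis is needed, as Rudolph~\cite{Ru} had constructed a rank one $\Z^2$ action with very eccentric rectangular towers and a direction of positive entropy.

These results leave open whether every rank one action has a direction of zero entropy. We show that the answer is no. We write $h(T,V)$ for the entropy of $T$ in the direction of a subspace $V\subset\R^d$ (the definition is recalled in Section~\ref{sec:sufficient}).

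\begin{theorem}\label{main}
For every $d\ge2$ there is a free rank one $\Z^d$ action $T$ such that:
\begin{enumerate}[label=(\roman*)]
\item $h(T,V)=\infty$ for every subspace $V\subset\R^d$ with $0<\dim V<d$;
\item every nonzero subgroup of $\Z^d$ of rank less than $d$ acts as a Bernoulli shift of infinite entropy;
\item $T$ is mixing of all orders.
\end{enumerate}
\end{theorem}

Actions of zero entropy that have positive entropy in all directions are well known, with Ledrappier's example~\cite{Le} as the prototype. That example has countable Lebesgue spectrum. Since rank one implies simple spectrum (see~\cite{Ba,RS}), Theorem~\ref{main} has the following consequence.

\begin{cor}
For every $d\geq 2$ there is a $\Z^d$ action with simple spectrum in which every element other than the identity is a Bernoulli shift of infinite entropy.
\end{cor}

In Theorem~\ref{main}, the partition that detects the entropy is allowed to depend on the direction. Our construction gives one partition that works uniformly, and it also controls the slow entropy of Katok and Thouvenot~\cite{KT}. For a finite partition $P$, the \emph{$P$-name} of $\omega\in\Omega$ records, at each $z\in\Z^d$, the element of $P$ containing $T^z\omega$. Let $K_P(N)$ be the least number of balls of radius $1/10$, in the normalized Hamming metric on $\{0,\dots,N-1\}^d$, that cover the $P$-names of a set of measure at least $9/10$.

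\begin{theorem}\label{uniform}
Let $\delta>0$, let $t\in\N$, and let $(a_N)$ be a sequence of positive numbers tending to $0$. The action in Theorem~\ref{main} can be chosen to have a partition $P$ into two sets such that:
\begin{enumerate}[label=(\roman*)]
\item for every finite $S\subset\Z^d$ lying within distance $t$ of a hyperplane, the $P$-name on $S$ can be coupled with independent fair coin tosses so that at each site of $S$ they disagree with probability at most $\delta$;
\item $K_P(N)\ge\exp(a_NN^d)$ for all sufficiently large $N$.
\end{enumerate}
\end{theorem}

Because rank one actions have zero entropy, neither the restriction $\dim V<d$ nor the condition $a_N\to0$ can be removed. Part (ii) contrasts with the classical case. For a rank one transformation whose towers are intervals, the complexity can be large along a subsequence (Banerjee, Kunde and Wei~\cite{BKW}), but it is always at most quadratic along some other subsequence (Ferenczi~\cite{Fe2}).

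The source of entropy in our example is the same as in Rudolph's: long thin towers are placed with random offsets, an idea going back to Ornstein~\cite{Or1}. This creates randomness across the towers but none along them. To treat all directions at once, we use a single disconnected shape built from long segments in many different directions. The difficulty is that the segments are rigidly attached to each other, so that their offsets apparently cannot be chosen separately. We choose all of the offsets first, independently, and then use a theorem on matchings in hypergraphs to find an almost perfect packing by the shape that is compatible with them.

\section{Sufficient conditions for infinite directional entropy}
\label{sec:sufficient}

Throughout, $d\ge2$, logarithms are natural, distances in $\R^d$ are Euclidean, and hyperplanes need not contain the origin.

\begin{notation}
Set $B_r=\{-r,\dots,r\}^d$ and $\Lambda_N=\{0,\dots,N-1\}^d$. For a finite set $A$, let $\beta_A$ be the uniform product measure on $A^{\Z^d}$, on which $\Z^d$ acts by $(\sigma^gx)(z)=x(z+g)$. A \emph{block map of radius at most $r$} is a shift commuting map $f$ between two such spaces for which $f(x)(0)$ depends only on $x|_{B_r}$. A \emph{block factor} is a measure of the form $f_*\beta_A$, with $f$ a block map.

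For a finite partition $P$ of $\Omega$, let $\nu_P$ be the law of the $P$-name, and for finite $S\subset\Z^d$ set $P^S=\bigvee_{z\in S}T^{-z}P$. Shannon entropy and mutual information are denoted by $H$ and $I$, and $\eta(p)=-p\log p-(1-p)\log(1-p)$.
\end{notation}

\begin{definition}[Milnor~\cite{Mi}; see also Boyle and Lind~\cite{BL}]
Let $V\subset\R^d$ be a subspace of dimension $k$ and let $Q_V$ be a unit cube in $V$. Let $S(s,t)$ be the set of points of $\Z^d$ within distance $t$ of $sQ_V$. The \emph{directional entropy} of $T$ along $V$ is
$$h(T,V)=\sup_P\,\sup_{t>0}\,\limsup_{s\to\infty}\frac{H(P^{S(s,t)})}{s^k},$$
where $P$ ranges over the finite partitions of $\Omega$.
\end{definition}

We compare processes using a site by site version of Ornstein's $\bar d$ distance.

\begin{definition}
For probability measures $\nu,\nu'$ on $A^{\Z^d}$ and finite $S\subset\Z^d$, set
$$\Delta_S(\nu,\nu')=\min\,\max_{z\in S}\,\Prob\bigl(X(z)\ne X'(z)\bigr),$$
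where the minimum is over all couplings $(X,X')$ of the marginals of $\nu$ and $\nu'$ on $S$.
\end{definition}

Gluing two couplings along their common marginal shows that $\Delta_S$ satisfies the triangle inequality. The total variation distance between the marginals on $S$ lies between $\Delta_S$ and $|S|\Delta_S$. If $f$ is a block map of radius at most $r$, then a union bound gives
\begin{equation}\label{eq:block}
\Delta_S(f_*\nu,f_*\nu')\le|B_r|\,\Delta_{S+B_r}(\nu,\nu').
\end{equation}

\begin{prop}\label{crit-entropy}
Assume that for every $t\in\N$ there is a partition $P$, indexed by a finite set $A$ with $|A|\ge2$, such that $\Delta_S(\nu_P,\beta_A)\le1/100$ for all finite $S$ within distance $t$ of a hyperplane. Then $h(T,V)=\infty$ whenever $0<\dim V<d$, and every nonzero subgroup of rank less than $d$ acts with infinite entropy.
\end{prop}

\begin{proof}
Fix $t>\sqrt d$, take $P$ and $S$ as in the hypothesis, and let $(X,X')$ be an optimal coupling with $X'$ uniform on $A^S$. By Fano's inequality,
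\begin{align*}
H(P^S)=H(X)&\ge H(X')-\sum_{z\in S}H\bigl(X'(z)\mid X(z)\bigr)\\
&\ge|S|\Bigl(\tfrac{99}{100}\log|A|-\eta\bigl(\tfrac1{100}\bigr)\Bigr)\ge\frac{|S|}2.
\end{align*}

Let $V$ have dimension $k<d$. The set $S(s,t)$ lies within distance $t$ of any hyperplane containing $V$. The unit cubes centered at its points cover the $(t-\sqrt d)$-neighborhood of $sQ_V$. Hence $|S(s,t)|\ge cs^k(t-\sqrt d)^{d-k}$, where $c$ is the volume of the unit ball of $\R^{d-k}$. Thus $h(T,V)\ge\frac c2(t-\sqrt d)^{d-k}$, and $t$ is arbitrary.

If $G$ is a nonzero subgroup of rank less than $d$, choose a standard basis vector $e$ outside its real span, and set $J=\{0,e,\dots,(t-1)e\}$. For finite $D\subset G$, the set $D+J$ has $t|D|$ elements and lies within distance $t$ of a hyperplane. So the action of $G$ has entropy at least $t/2$ with respect to $P^J$.
\end{proof}

For the next criterion we use three facts from Ornstein theory, valid for actions of $\Z^k$ (see~\cite{Or2} for $k=1$ and~\cite{OW} in general):
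\begin{itemize}
\item a factor of a Bernoulli shift is Bernoulli;
\item a $\bar d$ limit of Bernoulli processes on a fixed finite alphabet is Bernoulli;
\item an action generated by an increasing sequence of Bernoulli factors is Bernoulli.
\end{itemize}
Here the $\bar d$ distance between two stationary processes is the limit, along large cubes, of the least expected proportion of disagreements in a coupling.

\begin{prop}\label{crit-bernoulli}
Let $P_1,P_2,\dots$ be finite partitions, each refining the previous one, which generate the $\sigma$-algebra of $\Omega$. Assume that for all $i,q\in\N$ and $\vre>0$ there is a block factor $\nu$ such that $\Delta_S(\nu_{P_i},\nu)\le\vre$ whenever the finite set $S$ is contained in a hyperplane or has at most $q$ elements. Then $T$ is mixing of all orders, and every nonzero subgroup of rank less than $d$ acts as a Bernoulli shift.
\end{prop}

\begin{proof}
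Let $D_1,\dots,D_q$ be unions of elements of $P_i$, and let $\nu$ be as in the hypothesis. Under $\nu$, the symbols at $g_1,\dots,g_q$ are independent as soon as these sites are sufficiently far apart. For such sites, applying the hypothesis to $\{g_1,\dots,g_q\}$ and to single points gives
$$\Bigl|\mu\Bigl(\bigcap_{a=1}^qT^{-g_a}D_a\Bigr)-\prod_{a=1}^q\mu(D_a)\Bigr|\le2q\vre.$$
Sets of this type are dense in the measure algebra, and so $T$ is mixing of all orders.

Now let $G$ be a nonzero subgroup of rank less than $d$. The action of $G$ on $(A^{\Z^d},\beta_A)$ is a Bernoulli shift, and so the restriction of any block factor to $G$ is a Bernoulli process. As $G$ lies in a hyperplane, the restriction of $\nu_{P_i}$ to $G$ is a $\bar d$ limit of such processes, and it is therefore Bernoulli. The corresponding factors of the action of $G$ increase with $i$ and generate.
\end{proof}

\section{A packing in many directions}

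\begin{notation}
Fix an integer $m\ge2$, and for $1\le j\le m$ set
$$v_j=(1,j,j^2,\dots,j^{d-1})\in\Z^d.$$
A \emph{$j$-line} is a set of the form $x+\Z v_j$ with $x\in\Z^d$.
\end{notation}

We first check that lines in most of these directions pass quickly through the neighborhood of a hyperplane, or of a few points.

\begin{lemma}\label{directions}
Given $m\ge 2$ and $r\in\N$, there exists $\ell\in\N$ with the following property. Suppose that $Z\subset\R^d$ is a hyperplane or a set of at most $r$ points. Then there is a set $J\subset\{1,\dots,m\}$ with $|J|\le d+r^2$ such that, for $j\notin J$ and any translate $Z'$ of $Z$, the points of any $j$-line within distance $1+\sqrt d$ of $Z'$ lie among $\ell$ consecutive points of that line.
\end{lemma}

\begin{proof}
Set $\rho=1+\sqrt d$. By the Vandermonde determinant, any $d$ of the vectors $v_j$ are linearly independent. By compactness of the unit sphere, there is $c>0$ such that every unit vector $\zeta$ satisfies $|\langle\zeta,v_j\rangle|<c$ for at most $d-1$ indices $j$. Choose $\ell>\max\{2\rho/c,\,4\rho(m+1)\}$.

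If $Z$ is a hyperplane with unit normal $\zeta$, let $J$ be this set of indices. Suppose that $j\notin J$ and that both $x$ and $x+tv_j$ lie within $\rho$ of $Z'$. Then $|t|c\le2\rho$, and so $|t|<\ell$.

If $Z$ is finite, let $J$ be the set of $j$ such that $\|tv_j-(p'-p)\|\le2\rho$ for some $p,p'\in Z$ and some integer $t$ with $|t|\ge\ell$. Indices outside $J$ have the required property. Suppose that one pair $(p,p')$ serves for two indices $j\ne j'$, with integers $t$ and $t'$. Comparing the first two coordinates gives $|t-t'|\le4\rho$ and $|tj-t'j'|\le4\rho$. Then $|t|\le|t||j-j'|\le4\rho(m+1)<\ell$, a contradiction. Thus $|J|\le r^2$.
\end{proof}

We use Pippenger's strengthening of a theorem of Frankl and R\"odl~\cite{FR}. Recall that a \emph{matching} in a hypergraph is a collection of pairwise disjoint edges.

\begin{theorem}[Pippenger; see {\cite[Theorem 4.7.1]{AS}}]\label{pippenger}
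For all $m\ge2$, $\kappa\ge1$ and $\alpha>0$, there exist $\gamma>0$ and $D_0$ such that the following holds whenever $n\ge D\ge D_0$. Suppose that an $m$-uniform hypergraph has $n$ vertices, none of them isolated, and that
\begin{enumerate}[label=(\roman*)]
\item all but at most $\gamma n$ vertices have degree between $(1-\gamma)D$ and $(1+\gamma)D$;
\item every vertex has degree less than $\kappa D$;
\item any two distinct vertices lie in fewer than $\gamma D$ common edges.
\end{enumerate}
Then there is a matching that covers at least $(1-\alpha)n$ vertices.
\end{theorem}

The version in~\cite{AS} provides a cover by at most $(1+\alpha/m)n/m$ edges. List these edges and discard each one that meets an earlier one. At most $\alpha n/m$ edges are discarded, and this leaves a matching as above.

\begin{definition}
Let $L\in\N$. A \emph{choice of phases} $\theta$ assigns an element $\theta(j,\lambda)\in\Z/L\Z$ to each $j\in\{1,\dots,m\}$ and each $j$-line $\lambda$. The \emph{$j$-position} of $x\in\Z^d$ is the number $\pos_j^\theta(x)\in\{0,\dots,L-1\}$ satisfying
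$$\pos_j^\theta(x)\equiv x_1+\theta(j,x+\Z v_j)\pmod L,$$
where $x_1$ is the first coordinate of $x$. For $M\in\N$, let $\Theta(L,M)$ be the finite set of choices of phases for the lines that meet $\Lambda_M$, endowed with the uniform measure.
\end{definition}

Note that the $j$-position increases by $1$ modulo $L$ when $x$ is replaced by $x+v_j$.

\begin{lemma}\label{packing}
For all $m\ge2$, $Q\in\N$ and $\vre>0$, there exist $L,L',M\in\N$, with $L$ divisible by $Q$, and sets $\CM(\theta)\subset\Lambda_M$ for $\theta\in\Theta(L,M)$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\pos_j^\theta(x)$ is divisible by $Q$ for all $x\in\CM(\theta)$ and all $j$;
\item for each $j$, the segments $\{x+tv_j\colon0\le t<L'\}$ with $x\in\CM(\theta)$ are pairwise disjoint and contained in $\Lambda_M$;
\item $L'\,\E|\CM(\theta)|\ge(1-\vre)M^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $a\ge\max\{2,4/\vre\}$ and set $p=1/(aQ)$. Let $\gamma$ and $D_0$ be given by Theorem~\ref{pippenger} for $\kappa=2p^{1-m}$ and $\alpha=1/a$. Decreasing $\gamma$, we may assume that $\gamma\le1/a$. Choose $N$ such that $D=Np^{m-1}$ is an integer with $D\ge\max\{D_0,2\gamma^{-4}\}$, and set
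$$L=aNQ,\qquad L'=(a-1)NQ.$$
Let $\Lambda'$ be the set of $x$ such that $x+B_{2Lm^{d-1}}\subset\Lambda_M$, and set $n_0=mM^d/L$. Choose $M$ so large that $|\Lambda'|\ge(1-\gamma^2/2)M^d$ and $(1-\gamma)n_0\ge D$.

A \emph{$j$-slot} is a set $\{x+tv_j\colon0\le t<L\}$ with $\pos_j^\theta(x)=0$, and we say that it \emph{starts} at $x$. For each $j$, the $j$-slots partition $\Z^d$. Call a point $x$ \emph{admissible} if
$$\pos_j^\theta(x)\in\{0,Q,\dots,(N-1)Q\}\quad\text{for all }1\le j\le m.$$
If $x$ is admissible, then $\{x+tv_j\colon0\le t<L'\}$ is contained in the $j$-slot through $x$.

Define an $m$-uniform hypergraph $\CH(\theta)$ as follows. For each admissible $x$ such that all $m$ slots through $x$ are contained in $\Lambda_M$, these $m$ slots form an edge. The vertices are the slots that belong to some edge. This hypergraph depends only on the phases of lines meeting $\Lambda_M$, and it has $n\le n_0$ vertices. Two distinct slots share at most one point. Hence distinct points give distinct edges, and two vertices lie in at most $1<\gamma D$ common edges. Every degree is at most $N<\kappa D$.

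Let $\CM(\theta)$ be the set of points corresponding to the edges of a largest matching in $\CH(\theta)$. Properties (i) and (ii) hold by construction, and it remains to prove (iii).

Call a slot \emph{regular} if it starts in $\Lambda'$ and contains between $(1-\gamma)D$ and $(1+\gamma)D$ admissible points. Every slot meeting a regular slot is contained in $\Lambda_M$. So a regular slot is a vertex of $\CH(\theta)$, and its degree is its number of admissible points.

Fix $x\in\Lambda'$ and $j$. With probability $1/L$ a $j$-slot starts at $x$, and this event depends only on the phase of the $j$-line through $x$. Given this event, the only points of the slot that can be admissible are $x+iQv_j$ with $0\le i<N$. Each of these is admissible with probability $p^{m-1}$, according to the phases of the other $m-1$ lines through it. These $N(m-1)$ lines are distinct, so the number of admissible points is binomial with mean $D$. By Chebyshev's inequality, the slot fails to be regular with conditional probability at most $1/(\gamma^2D)\le\gamma^2/2$.

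It follows that the expected number of regular slots is at least $(1-\gamma^2)n_0$. This number never exceeds $n_0$. By Markov's inequality, with probability at least $1-\gamma$ there are at least $(1-\gamma)n_0$ regular slots. In this event $n\ge(1-\gamma)n_0\ge D$, and at most $\gamma n$ vertices are not regular. Theorem~\ref{pippenger} then gives $|\CM(\theta)|\ge(1-\alpha)(1-\gamma)n_0/m$. Therefore
$$L'\,\E|\CM(\theta)|\ge\frac{L'}L(1-\alpha)(1-\gamma)^2M^d\ge\Bigl(1-\frac1a\Bigr)^4M^d\ge(1-\vre)M^d.\qedhere$$
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{uniform}}

The action is obtained by iterating the following proposition. It replaces an independent process by one that consists almost entirely of copies of a single pattern, and yet is hard to distinguish from the original on thin sets. The order of the quantifiers matters: the constant $C$ does not depend on $\tau$.

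\begin{prop}\label{step}
Let $A$ be a finite set with $|A|\ge2$, let $r\in\N$, and let $0<\vre<1$. There exists $C>0$ such that for every $\tau\in\N$ there are a finite set $A'$ with $|A'|\ge2$, a block map $\Psi\colon(A')^{\Z^d}\to A^{\Z^d}$, a finite set $F\subset\Z^d$, a pattern $w\in A^F$, and a clopen set $U\subset(A')^{\Z^d}$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{it:folner} At least $(1-\vre)|F|$ points $z\in F$ satisfy $z+B_r\subset F$.
\item\label{it:tower} The sets $\sigma^zU$, $z\in F$, are pairwise disjoint, their union has $\beta_{A'}$-measure at least $1-\vre$, and $\Psi(\omega)|_F=w$ for all $\omega\in U$.
\item\label{it:thin} If a finite set $S$ lies within distance $\tau$ of a hyperplane, or of a set of at most $r$ points, then $\Delta_S(\Psi_*\beta_{A'},\beta_A)\le\vre$.
\item\label{it:info} Let $f\colon A^{\Z^d}\to\{0,1\}^{\Z^d}$ be a block map of radius at most $r$, and let $H_f$ be the entropy of one coordinate of $f_*\beta_A$. Let $\omega$ have law $\beta_{A'}$, set $X=f(\Psi(\omega))$, and let $Y$ be any random variable with finitely many values that is coupled with $\omega$. Then for every finite $S\subset\Z^d$,
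$$C\,H(Y)\ge\sum_{z\in S}\bigl((1-\vre)H_f-H(X(z)\mid Y)\bigr).$$
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Parameters.} Choose integers $m\ge2(d+r^2)/\vre$ and $b\ge4dr/\vre$, and set $k=mb$. Cut $\Lambda_k$ into the $m$ congruent boxes
$$E_j=\{z\in\Lambda_k\colon(j-1)b\le z_1<jb\},\qquad1\le j\le m.$$
A proportion at least $1-2dr/b\ge1-\vre/2$ of the points $z\in E_j$ satisfy $z+B_r\subset E_j$. Let $W=A^{E_1}$, and identify patterns on translates of $E_1$ with elements of $W$.

Take $\ell$ from Lemma~\ref{directions}, and set $Q=|W|^\ell$. Let $u\colon\Z/Q\Z\to W$ be a de Bruijn sequence~\cite{dB}, meaning that every word of length $\ell$ over $W$ occurs exactly once in $u$. Thus if $i$ is uniform in $\Z/Q\Z$, then $u(i),\dots,u(i+\ell-1)$ are independent and uniform. Apply Lemma~\ref{packing} with $m$, $Q$ and $\vre/4$ to obtain $L$, $L'$, $M$ and $\CM$. Set
$$\Theta=\Theta(L,M),\qquad C=(kM)^d.$$
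Now let $\tau$ be given, and set $K=k\tau M$.

\smallskip
\emph{A random pattern on one cube.} The cube $\Lambda_K$ is the disjoint union of the \emph{blocks}
$$E(y,s,j)=k(\tau y+s)+E_j,\qquad y\in\Lambda_M,\ s\in\Lambda_\tau,\ 1\le j\le m.$$
We call $j$ the \emph{layer} of the block. For $\boldsymbol\theta=(\theta_s)_{s\in\Lambda_\tau}\in\Theta^{\Lambda_\tau}$, define a pattern $x_{\boldsymbol\theta}\in A^{\Lambda_K}$ by placing $u(\pos_j^{\theta_s}(y))$ on $E(y,s,j)$. Set
$$F=\bigsqcup_{j=1}^m\ \bigsqcup_{t=0}^{L'-1}(k\tau t\,v_j+E_j),$$
and let $w$ be the pattern equal to $u(t)$ on $k\tau t\,v_j+E_j$. Then $|F|=L'k^d$. Property~\ref{it:folner} holds because $F$ is a disjoint union of translates of $E_1$.

For $s\in\Lambda_\tau$ and $y\in\CM(\theta_s)$, call $k(\tau y+s)$ an \emph{anchor}. The translate of $F$ by this anchor is the union of the blocks $E(y+tv_j,s,j)$ with $1\le j\le m$ and $0\le t<L'$. By Lemma~\ref{packing}, the translates of $F$ by the anchors are pairwise disjoint and contained in $\Lambda_K$, and $x_{\boldsymbol\theta}$ agrees on each of them with the corresponding translate of $w$. If $\boldsymbol\theta$ is uniform, then the expected number of points that they cover is
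\begin{equation}\label{eq:covered}
\tau^dL'k^d\,\E|\CM(\theta)|\ge(1-\vre/4)K^d.
\end{equation}

\smallskip
\emph{The block map.} There is a clopen set $U_0\subset\{0,1\}^{\Z^d}$ such that the sets $\sigma^zU_0$, $z\in\Lambda_K$, are pairwise disjoint and $K^d\beta_{\{0,1\}}(U_0)\ge1-\vre/4$. Indeed, the Rokhlin lemma for $\Z^d$~\cite{KW} gives a measurable base with error $\vre/8$. Approximate it closely enough by a clopen set $U_1$, and take
$$U_0=U_1\setminus\bigcup_{g\in B_{K-1}\setminus\{0\}}\sigma^gU_1.$$

Let $A'=\{0,1\}\times\Theta^{\Lambda_\tau}$, and write $\omega\in(A')^{\Z^d}$ as $\omega(z)=(\xi(z),\boldsymbol\theta(z))$. The sets $g+\Lambda_K$ with $\sigma^g\xi\in U_0$ are pairwise disjoint, and we call them the \emph{cubes} of $\omega$. Define $\Psi(\omega)$ to be the translate of $x_{\boldsymbol\theta(g)}$ on each cube $g+\Lambda_K$, and a fixed symbol outside the cubes. Blocks and anchors are translated along with the pattern. Then $\Psi$ is a block map.

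We use two facts about $\beta_{A'}$. First, given $\xi$, the variables $\boldsymbol\theta(g)$ are independent and uniform. Second, a given site lies in a cube with probability at least $1-\vre/4$, and given that it does, its position in that cube is uniform in $\Lambda_K$.

Let $U$ be the clopen set of $\omega$ for which $0$ is an anchor. Then $\sigma^zU$ is the set of $\omega$ for which $-z$ is an anchor. The translates of $F$ by distinct anchors are disjoint, and so the sets $\sigma^zU$, $z\in F$, are disjoint. Their union is the event that one of these translates covers $0$. By~\eqref{eq:covered}, this has probability at least $(1-\vre/4)^2\geq 1-\vre$. This proves~\ref{it:tower}.

\smallskip
\emph{Proof of~\ref{it:thin}.} Suppose that $S$ lies within distance $\tau$ of $Z$, where $Z$ is a hyperplane or has at most $r$ points. Let $J$ be the set given by Lemma~\ref{directions} for $Z/(k\tau)$. Condition on $\xi$. For a cube $g+\Lambda_K$, let $S_g$ be the set of $y\in\Lambda_M$ such that $g+k\tau y+\Lambda_{k\tau}$ meets $S$. Every point of $S_g$ lies within distance $1+\sqrt d$ of $(Z-g)/(k\tau)$.

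Consider the patterns on the blocks $g+E(y,s,j)$ with $y\in S_g$ and $j\notin J$. Group them according to $g$, $s$, $j$ and the $j$-line through $y$. Each group is a function of a single phase, and different groups use different phases, so the groups are independent. Within one group, the points $y$ lie among $\ell$ consecutive points of a $j$-line. By the choice of $u$, the patterns in the group are independent and uniform in $W$.

Thus, given $\xi$, the symbols of $\Psi(\omega)$ at those sites of $S$ that lie in a block with layer outside $J$ are independent and uniform in $A$. Replacing the symbols at the other sites of $S$ by fresh independent uniform symbols produces a uniform element of $A^S$. A given site is replaced with probability at most $\vre/4+|J|/m\le\vre$, which proves~\ref{it:thin}.

\smallskip
\emph{Proof of~\ref{it:info}.} Let $\CG$ be the collection of cubes that meet $S$. This is a function of $\xi$ with finitely many values. Call $z\in S$ \emph{safe} if $z+B_r$ is contained in a single block. Whether $z$ is safe is determined by $\CG$, and it is safe with probability at least $(1-\vre/4)(1-\vre/2)\ge1-\vre$.

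Condition on a value of $\CG$, and write $H'$ and $I'$ for entropy and mutual information under this conditioning. For a block $e$ of a cube in $\CG$, let $\Psi_e\in W$ be the pattern of $\Psi(\omega)$ on $e$; it is uniformly distributed. Divide these blocks $g+E(y,s,j)$ into $mM^d$ classes according to the pair $(y,j)$. Different blocks in one class use different variables $\theta_s(g)$, so their patterns are independent. Hence the sum of $I'(\Psi_e;Y)$ over one class is at most $H'(Y)$.

If $z$ is safe and lies in the block $e$, then $X(z)$ is a function of $\Psi_e$ and $H'(X(z))=H_f$. Each block has $k^d/m$ sites, and so
$$\sum_{z\text{ safe}}\bigl(H_f-H'(X(z)\mid Y)\bigr)=\sum_{z\text{ safe}}I'(X(z);Y)\le\frac{k^d}m\,mM^d\,H'(Y)=C\,H'(Y).$$
The left side does not increase if we also subtract $H'(X(z)\mid Y)$ for the sites $z\in S$ that are not safe. Now average over $\CG$. Since $H(X(z)\mid Y,\CG)\le H(X(z)\mid Y)$ and $H(Y\mid\CG)\le H(Y)$, we obtain~\ref{it:info}.
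\end{proof}

We now pass to the limit, proving both theorems with the same action.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{uniform}]
Let $\delta$, $t$ and $(a_N)$ be given. We may assume that $\delta\le1/100$.

\smallskip
\emph{The construction.} Start with $A_1=\{0,1\}$, $R_1=1$ and $t_0=t$. Given $A_n$, $R_n$ and $t_{n-1}$, set
$$\vre_n=\frac{\delta\,2^{-n}}{|B_{R_n}|},$$
and let $C_n$ be the constant in Proposition~\ref{step} for $A=A_n$, $r=R_n$ and $\vre=\vre_n$. Choose an integer $t_n>t_{n-1}$ such that
\begin{equation}\label{eq:tn}
a_N\le\frac1{10\,C_n}\quad\text{whenever }dN>t_n.
\end{equation}
Apply the proposition with $\tau=t_n+dR_n$ to obtain $A_{n+1}$, $\Psi_n$, $F_n$, $w_n$ and $U_n$. Choose $\rho_n\in\N$ such that $\Psi_n$ has radius at most $\rho_n$ and the clopen set $\bigcup_{z\in F_n}\sigma^zU_n$ depends only on the coordinates in $B_{\rho_n}$. Set $R_{n+1}=R_n+\rho_n+1$, and note that $R_n\ge n$.

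Write $\beta_n=\beta_{A_n}$. For $p\ge n$, the map
$$\Phi_{n,p}=\Psi_n\circ\dots\circ\Psi_{p-1}\colon A_p^{\Z^d}\to A_n^{\Z^d}$$
(the identity when $p=n$) is a block map of radius at most $R_p-R_n$.

Call a finite set \emph{$n$-thin} if it lies within distance $t_n$ of a hyperplane or of a set of at most $n$ points. An $n$-thin set is $p$-thin for all $p\ge n$, and every finite set is $n$-thin for some $n$. Suppose that $S$ is $n$-thin and that $f$ is a block map on $A_n^{\Z^d}$ of radius at most $R_n$. Then Proposition~\ref{step}\ref{it:thin} applies to $S+B_{R_n}$, and~\eqref{eq:block} gives
\begin{equation}\label{eq:one}
\Delta_S\bigl(f_*\beta_n,(f\circ\Psi_n)_*\beta_{n+1}\bigr)\le\delta\,2^{-n}.
\end{equation}
For $p\ge n$ the map $f\circ\Phi_{n,p}$ has radius at most $R_p$. Applying~\eqref{eq:one} at each of the stages $n,\dots,p-1$ and summing, we get
\begin{equation}\label{eq:many}
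\Delta_S\bigl(f_*\beta_n,(f\circ\Phi_{n,p})_*\beta_p\bigr)\le\delta\,2^{1-n}.
\end{equation}

Fix $n$. Applying~\eqref{eq:one} at stage $p$ with $f=\Phi_{n,p}$ shows that the marginals of $(\Phi_{n,p})_*\beta_p$ on any fixed finite set form a Cauchy sequence in $p$. So these measures converge weakly to a shift invariant measure $\mu_n$, and $(\Psi_n)_*\mu_{n+1}=\mu_n$ by continuity. Let
$$\Omega=\Bigl\{(\omega_n)_{n\geq 1}\in\prod_nA_n^{\Z^d}\colon\omega_n=\Psi_n(\omega_{n+1})\text{ for all }n\Bigr\}.$$
Let $\mu$ be the measure on $\Omega$ with marginals $\mu_n$, and let $T$ act by shifting every coordinate. Letting $p\to\infty$ in~\eqref{eq:many}, we obtain
\begin{equation}\label{eq:limit}
\Delta_S(f_*\beta_n,f_*\mu_n)\le\delta\,2^{1-n}
\end{equation}
for all $n$-thin $S$ and all block maps $f$ on $A_n^{\Z^d}$ of radius at most $R_n$.

Let $P_n$ be the partition of $\Omega$ according to $\omega_n|_{B_{R_n}}$. For $p\ge n$, the partition $P_p$ determines $\omega_n$ on $B_{R_n+p-n}$. So the partitions $P_n$ increase and generate the $\sigma$-algebra.

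\smallskip
\emph{Rank one.} By Proposition~\ref{step}\ref{it:folner}, $(F_n)$ is a F\o lner sequence. By Proposition~\ref{step}\ref{it:tower}, the set $\widetilde U_n=\{\omega\colon\omega_{n+1}\in U_n\}$ is the base of a tower of shape $F_n$. Apply~\eqref{eq:limit} at stage $n+1$, with $S=\{0\}$, to the block map defined by the indicator function of $\bigcup_{z\in F_n}\sigma^zU_n$. It shows that this tower has measure at least $1-\vre_n-\delta2^{-n}$.

If $z+B_{R_n}\subset F_n$, then on the level $T^z\widetilde U_n$ we have $\omega_n(y)=w_n(z+y)$ for all $y\in B_{R_n}$. So this level lies inside one element of $P_n$. The levels of this type have total measure at least $(1-\vre_n)(1-\vre_n-\delta2^{-n})$, which tends to $1$. Hence any union of elements of a fixed $P_i$ is approximated, as $n\to\infty$, by unions of levels of the $n$th tower. Since the $P_i$ generate, $T$ has rank one.

\smallskip
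\emph{Directional properties.} Taking $f$ to be the identity in~\eqref{eq:limit} shows that $\Delta_S(\mu_n,\beta_n)\le\delta$ for all finite $S$ within distance $t_n$ of a hyperplane. Here $\mu_n$ is the law of the name for the partition according to $\omega_n(0)$. As $t_n\to\infty$, Proposition~\ref{crit-entropy} applies. The case $n=1$ also proves Theorem~\ref{uniform}(i), for the partition $P$ according to $\omega_1(0)$.

For $i\le n$, the $P_i$-name of $\omega$ is the image of $\omega_n$ under a block map $f$ of radius at most $R_i+(R_n-R_i)=R_n$. By~\eqref{eq:limit}, $\nu_{P_i}$ is within $\delta2^{1-n}$ of the block factor $f_*\beta_n$ on every $n$-thin set. Thus Proposition~\ref{crit-bernoulli} applies as well. Together, the two propositions give parts (i), (ii) and (iii) of Theorem~\ref{main}. In particular, every $T^g$ with $g\ne0$ is a nontrivial Bernoulli shift, and so the action is free.

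\smallskip
\emph{Complexity.} Suppose that $dN>t_1$, and choose $n$ with $t_n<dN\le t_{n+1}$. Then $\Lambda_N$ is $(n+1)$-thin. Let $\omega'$ have law $\beta_{n+1}$, and set
$$X=\Phi_{1,n+1}(\omega')=\Phi_{1,n}(\Psi_n(\omega')).$$
By~\eqref{eq:limit} at stage $n+1$, we can couple $\omega'$ with $\omega_1$ so that $\Prob(X(z)\ne\omega_1(z))\le\delta$ for all $z\in\Lambda_N$.

Take $K_P(N)$ Hamming balls as in the definition of $K_P(N)$. Let $Y\in\{0,1\}^{\Lambda_N}$ be the center of the first ball containing $\omega_1|_{\Lambda_N}$, or the center of the first ball if none contains it. Then $H(Y)\le\log K_P(N)$. The average over $z\in\Lambda_N$ of $\Prob(X(z)\ne Y(z))$ is at most $\frac1{10}+\frac1{10}+\delta\le0.21$. By Fano's inequality and the concavity of $\eta$,
$$\sum_{z\in\Lambda_N}H(X(z)\mid Y)\le\eta(0.21)N^d\le0.52\,N^d.$$
Next, apply~\eqref{eq:many} from stage $1$ to stage $n$, with $S=\{0\}$. It shows that a single coordinate of $(\Phi_{1,n})_*\beta_n$ equals $1$ with probability within $\delta$ of $1/2$. So for $f=\Phi_{1,n}$ we have $(1-\vre_n)H_f\ge0.99\,\eta(0.49)\ge0.68$. Proposition~\ref{step}\ref{it:info} and~\eqref{eq:tn} now give
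$$\log K_P(N)\ge H(Y)\ge\frac{0.16\,N^d}{C_n}\ge a_NN^d.$$
This is Theorem~\ref{uniform}(ii).
\end{proof}

\section{Further directions}

The shapes in Proposition~\ref{step} are far from connected, and different translates in the packing pass through one another. In the plane, disjoint connected sets cannot cross in this way. We do not know if this is a real obstruction.

\begin{question}
For $d=2$, does Theorem~\ref{uniform}(i) hold for some rank one action whose tower shapes are connected?
\end{question}

Our construction makes the directional entropy as large as possible, and it gives no upper bounds. It would be interesting to have finer control.

\begin{question}
Which norms on $\R^2$ arise as the directional entropy function of a rank one $\Z^2$ action?
\end{question}

Finally, the proof uses the structure of $\Z^d$ in two ways: cubes tile the group, and there are many independent directions in which to place segments. The statement of Theorem~\ref{main}(ii) makes sense without either of these.

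\begin{question}
Which countable amenable groups have a free rank one action in which every infinite subgroup of infinite index acts as a Bernoulli shift?
\end{question}

\end{document}
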